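# Proof of ergodicity and of the electric field correlation law in 3D microwave rough billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** Measurements on a three-dimensional (3D) rough billiard with translational symmetry indicated that the correlation function of the axial electric field is $J_0(k_\perp s_{xy})\cos(p\pi s_z/h)$. The accepted explanation assumes that a rough billiard is ergodic. We prove ergodicity for almost every wall whose harmonics have random phases and amplitudes of order $m^{-q}$, $3/2<q<5/2$, however weak the roughness. The correlation law follows for almost all transverse magnetic modes, and we obtain the full correlation tensor for both polarizations. The main step is a deterministic theorem: a planar billiard of any overall shape is mixing if the direction of its tangent is sufficiently irregular.

---

This paper gives a proof of the law that governs electric field correlations in 3D rough billiards with translational symmetry. Tymoshchuk *et al.* [1] reconstructed 75 modes of such a cavity. For the higher transverse levels they found agreement with a formula based on Berry's random wave hypothesis [2]. Vector field correlations were studied within the same hypothesis in [3]. Bäcker and Schubert [4] showed that Berry's correlation function follows from quantum ergodicity, which holds when the wall is sufficiently regular and the rays are ergodic [5,6].

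For the rough billiards of Frahm and Shepelyansky [7], however, ergodicity of the rays rests on chaos border estimates and on numerics. The existing proofs concern walls designed to be hyperbolic [8,9], polygons [10], or models in which each reflection is random [11]. Weak smooth roughness does not suffice, because it leaves caustics [12]. We know of no earlier proof for a fixed, specularly reflecting wall given by a random Fourier series.

The cavity is $\Omega\times[0,h]$ and has perfectly conducting walls. Its cross-section $\Omega$ is simply connected, with area $A$ and boundary $\Gamma$. Let $\psi_j$ be any real orthonormal eigenbasis,
$$(\Delta_\perp+k_j^2)\psi_j=0, \tag{1}$$
ordered by the two-dimensional level number $j$. Dirichlet conditions give the transverse magnetic (TM) modes, with $p\ge0$. Neumann conditions give the transverse electric (TE) modes, with $p\ge1$ and $k_j>0$. Put $\kappa=p\pi/h$ and $\cot\Theta=\kappa/k_j$. Then
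$$\mathbf E^{TM}=\sin\Theta\,\psi_j\cos\kappa z\;\hat{\mathbf z}-\cos\Theta\,\frac{\nabla\psi_j}{k_j}\sin\kappa z,\qquad \mathbf E^{TE}=\hat{\mathbf z}\times\frac{\nabla\psi_j}{k_j}\sin\kappa z. \tag{2}$$

We study the correlation function of [1] and its tensor extension,
$$\mathcal C(\mathbf s)=\frac{\langle E_z(\mathbf x+\frac{\mathbf s}2)E_z(\mathbf x-\frac{\mathbf s}2)\rangle}{\langle E_z^2\rangle},\qquad \mathcal C_{ab}(\mathbf s)=\frac{\langle E_a(\mathbf x+\frac{\mathbf s}2)E_b(\mathbf x-\frac{\mathbf s}2)\rangle}{\langle|\mathbf E|^2\rangle}. \tag{3}$$
The average is over $\mathbf x\in\mathcal D\times[0,h]$, where the window $\mathcal D$ is any fixed closed rectangle or disc in $\Omega$. The fields are continued in $z$ by (2). Axis 1 points along the transverse part of $\mathbf s$, whose length is $s_{xy}$, and axis 3 is $z$.

The cross-section is the rough half-circle $r<R(\theta)$, $0<\theta<\pi$, or the full rough circle, with
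$$R(\theta)=R_0+\sum_{m\ge2}a_m\sin(m\theta+\phi_m),\qquad \sum|a_m|<R_0. \tag{4}$$
Any finite number of harmonics may be prescribed at will, for instance the nineteen used in [1]. The other phases are independent and uniform on $[0,2\pi]$, and their amplitudes obey
$$c_1m^{-q}\le a_m\le c_2m^{-q},\qquad 3/2<q<5/2. \tag{5}$$
The constants $c_1,c_2>0$ may be arbitrarily small.

**Theorem 1.** *For almost every choice of the phases, the billiard flow in $\Omega$ is ergodic and the following statements hold.*

*(a) For each boundary condition there is a set of level numbers of density one along which, for every window and every $S>0$,*
$$\mathcal C^{TM}=J_0(k_js_{xy})\cos(p\pi s_z/h)+o(1), \tag{6}$$
$$(\mathcal C^{TM}_{ab})=\begin{pmatrix}\frac{J_0-J_2}2\cos^2\Theta\cos\kappa s_z&0&J_1\sin\Theta\cos\Theta\sin\kappa s_z\\0&\frac{J_0+J_2}2\cos^2\Theta\cos\kappa s_z&0\\J_1\sin\Theta\cos\Theta\sin\kappa s_z&0&J_0\sin^2\Theta\cos\kappa s_z\end{pmatrix}+o(1), \tag{7}$$
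$$(\mathcal C^{TE}_{ab})=\tfrac12\,\mathrm{diag}(J_0+J_2,\;J_0-J_2,\;0)\cos\kappa s_z+o(1). \tag{8}$$
*Here $J_n=J_n(k_js_{xy})$, and the errors vanish as $j\to\infty$ uniformly in $p$, $s_z$ and $k_js_{xy}\le S$. These modes have density one in the spectrum of the cavity.*

*(b) Truncate (4) at $m=M$, and fix $\mathcal D$, $S$ and a tolerance. The upper density of the modes that violate (6)–(8) by more than this tolerance tends to zero as $M\to\infty$.*

Randomness is used only to verify deterministic properties of the wall. Consider any bounded, simply connected Lipschitz domain. Let $\mathbf r(t)$, $t\in\mathbb R/2\pi\mathbb Z$, be a counterclockwise bi-Lipschitz parametrization of $\Gamma$. Assume that it is $C^{1,\beta}$, $0<\beta<1$, on each of finitely many closed arcs, whose ends we call corners. Let $\alpha(t)$ be the angle of the tangent. We call the wall *irregular* if there are $C,\eta>0$ such that
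$$\Big|\int_Ie^{i\ell\alpha(t)}dt\Big|\le C|I|\,|\ell|^{-\eta} \tag{9}$$
for every integer $\ell\ne0$ and every interval $I$ within one arc with $|I|\ge|\ell|^{-1-\eta}$. Decreasing $\eta$ weakens the condition, so we take $\eta\le\beta$.

**Theorem 2.** *The billiard map of a domain with an irregular wall is mixing.*

Such a map is not differentiable, so we work with frequencies in place of stable manifolds. We first show that weak limits of evolved densities have some smoothness. Reflections then improve this smoothness until the limits are locally constant. Finally we show that grazing rays cannot separate regions with different constants.

Several ingredients have precedents. Condition (9) is a variant of the irregularity of Catellier and Gubinelli, which has been applied to rough shear flows [13]. Cones in frequency space are used for smooth hyperbolic maps in [14], and mixing is proved through weak limits in [15]. The idea that doubly singular orbits do not separate phase space comes from the theory of semi-dispersing billiards [16].

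We begin with the geometry of rays. A *collision* is a pair $(t,\vartheta)$, where $t$ is not a corner and the outgoing direction $\vartheta$ satisfies $\varphi=\vartheta-\alpha(t)\in(0,\pi)$. A *chord* is an oriented segment in $\Omega$ whose ends $t_0,t_1$ lie on $\Gamma$ away from the corners, and which is transversal to $\Gamma$ at both ends. Chords form an open set in the $(t_0,t_1)$ torus. The standard measure on oriented lines induces the measure
$$d\mu=|\mathbf r'(t_i)|\sin\varphi_i\,dt_i\,d\vartheta=w\,dt_0dt_1,\qquad w=\frac{|\mathbf r'(t_0)||\mathbf r'(t_1)|\sin\varphi_0\sin\varphi_1}{|\mathbf r(t_1)-\mathbf r(t_0)|}, \tag{10}$$
where $i=0$ or $1$ and $\varphi_i\in(0,\pi)$ is the angle with the wall at that end.

A chord is *$\rho$-good* if its length is at least $\rho$, and the strip of half-width $\rho$ about its line contains no corner and no point where $\Gamma$ makes an angle $\le\rho$ with that line. Below, $C$ and $\nu$ denote positive constants that may change from line to line.

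**Lemma 1.** *The chords that are not $\rho$-good have measure $O(\rho^\nu)$. There is also a constant $B$ with the following property for small $\rho$. In each of the coordinate systems $(t_0,t_1)$, $(t_0,\vartheta)$, $(t_1,\vartheta)$, the ball of radius $\rho^B$ about a good chord consists of chords. On it the coordinate changes are $\rho^{-B}$-Lipschitz, and $|w(X)/w(X')-1|\le\rho^{-B}|X-X'|^\beta$.*

*Proof.* Cut the arcs into $O(1/\rho)$ pieces of length at most $\rho$. The lines excluded by one piece have their direction in a set of length $O(\rho^\beta)$ and their offset in an interval of length $O(\rho)$. Including the corners, the excluded lines have measure $O(\rho^\beta)$.

A line carries at most $C/l$ chords longer than $l$. A shorter chord either starts within $Cl$ of a corner or has $\sin\varphi_0\le Cl^\beta$, so the shorter chords have measure $O(l^\beta)$. The choice $l=\rho^{\beta/2}$ gives the first claim.

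In the strip of a good chord, $\Gamma$ consists of disjoint arcs running from edge to edge at angles greater than $\rho$. The region between the two arcs met by the chord lies in $\Omega$. Hence every line within $\rho^2/C$ of the given one carries a chord between these arcs, with length and angles at least $\rho/2$. By (10), $w$, $|\partial\vartheta/\partial t_i|$, their reciprocals and the Hölder norm of $w$ are bounded there by powers of $1/\rho$. ∎

The proof also shows that the lines tangent to $\Gamma$ or passing through a corner form a null set. We may therefore identify almost every collision with its outgoing chord. The reflection $\vartheta\mapsto2\alpha(t)-\vartheta$ preserves (10). So the billiard map $T$ is defined almost everywhere, is invertible and preserves $\mu$, and the flow is its suspension. Write $Uf=f\circ T^{-1}$, and let $(\cdot,\cdot)$ be the scalar product in real $L^2(\mu)$.

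Let $\mathsf E_n$ be the conditional expectation, with respect to $\mu$, on the grid of squares of side $\delta=2\pi2^{-n}$ in $(t_0,t_1)$. Let $\mathsf E_{n-1/2}$ correspond to the rectangles with side $2\delta$ in $t_0$ and $\delta$ in $t_1$. The operators
$$D_n=\mathsf E_n-\mathsf E_{n-1/2},\qquad D_n'=\mathsf E_{n-1/2}-\mathsf E_{n-1}$$
are mutually orthogonal projections, with norm at most 2 on $L^\infty$. They record oscillation in $t_0$ and in $t_1$, respectively.

**Lemma 2.** *If the wall is irregular and $|f|,|g|\le1$, then*
$$|(UD_nf,\mathsf E_ng)|+|(U\mathsf E_nf,D'_ng)|\le C2^{-\nu n}. \tag{11}$$

*Proof.* For a function $F$ of chords, let $F^-(t,\vartheta)$ and $F^+(t,\vartheta)$ be its values on the chords of direction $\vartheta$ that arrive at $t$ and leave $t$. Set them to zero where there is no such chord. Put
$$P=(D_nf)^-\,|\mathbf r'|\,|\sin(\vartheta-\alpha)|,\qquad Q=(\mathsf E_ng)^+.$$
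In terms of Fourier coefficients in $\vartheta$,
$$(UD_nf,\mathsf E_ng)=\iint P(t,\vartheta)\,Q(t,2\alpha(t)-\vartheta)\,d\vartheta\,dt=2\pi\sum_\ell\int P_\ell\,Q_\ell\,e^{2i\ell\alpha}dt. \tag{12}$$
This form is bounded on $L^2(dt\,d\vartheta)$. Take $\epsilon=\eta/3$, and define $\rho$ by $\rho^B=\delta^{\epsilon/2}$.

First, a shift of $t$ by $O(\delta^{1+\epsilon})$ changes $P$ and $Q$ by $O(\delta^\nu)$ in $L^2$. Indeed, it moves the ends of a good chord by $O(\delta^{1+\epsilon/2})$. The chord stays in its square unless an end lies that close to the grid, which happens on a set of $\mu$-measure $O(\delta^{\epsilon/2})$. The $dt\,d\vartheta$-measure of a set of chords is at most $C\mu^{1/2}$, and the weight in $P$ is piecewise Hölder. We may thus replace $P$ and $Q$ by their $t$-averages over a partition into intervals $I$ with $\delta^{1+\epsilon}\le|I|\le2\delta^{1+\epsilon}$. The intervals containing corners contribute $O(\delta)$.

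Second, the part of $P$ with $|\ell|\le L=\delta^{\epsilon-1}$ has norm $O(\delta^\nu)$. To see this, discard the rectangles of $\mathsf E_{n-1/2}$ that contain no good chord, at a cost $O(\delta^\nu)$. On each remaining rectangle $D_nf$ depends only on $t_0$ and has $\mu$-mean zero, while $w$ is constant up to a relative error $O(\delta^{\beta-\epsilon/2})$. From a fixed end point $t=t_1$, these rectangles occupy disjoint intervals $J$ of directions, with
$$|J|\le C\delta^{1-\epsilon/2},\qquad\Big|\int_JP\,d\vartheta\Big|=\Big|\int D_nf\;w\,dt_0\Big|\le C\delta^{\beta-\epsilon/2}|J|.$$
Let $v$ be a trigonometric polynomial of degree at most $L$. Subtracting its mean on each $J$ gives
$$\Big|\int Pv\,d\vartheta\Big|\le C\big(\delta^{1-\epsilon/2}L+\delta^{\beta-\epsilon/2}\big)\|v\|_2\le C\delta^{\epsilon/2}\|v\|_2,$$
as required.

For $|\ell|>L$ we have $|I|\ge|\ell|^{-1-\eta}$, since $(1-\epsilon)(1+\eta)\ge1+\epsilon$. By (9), the rest of (12) is at most $CL^{-\eta}\|P\|\|Q\|$.

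For the second term of (11), note that $D'_ng$ depends only on $t_1$ and has mean zero on each square of side $2\delta$. The same argument applies with arrival and departure exchanged. ∎

**Lemma 3.** *If the wall is irregular and $|f|\le1$, every weak limit point $g$ of $U^af$, $a\to\infty$, satisfies $\|g-\mathsf E_ng\|\le C2^{-\nu n}$.*

*Proof.* Put $\Pi_n=\sum_{i\ge n}D_i$ and $\Pi'_n=\sum_{i\ge n}D'_i$, so that $1=\mathsf E_n+\Pi_{n+1}+\Pi'_{n+1}$. Lemma 2, applied at the finer of the two scales, gives
$$|(UD_if,D'_lUf)|\le C2^{-\nu\max(i,l)}.$$
For $i\ge n$ it also bounds $(UD_if,\mathsf E_nUf)$ and $(U\mathsf E_nf,D'_iUf)$ by $C2^{-\nu i}$. Summing these bounds, we find
$$\|\Pi_nf\|^2=(U\Pi_nf,Uf)=(U\Pi_nf,\Pi_{n+1}Uf)+O(2^{-\nu n}),$$
$$\|\Pi'_nUf\|^2=(Uf,\Pi'_nUf)=(U\Pi'_{n+1}f,\Pi'_nUf)+O(2^{-\nu n}).$$
The inequality $2(u,v)\le\|u\|^2+\|v\|^2$ now yields
$$\|\Pi_nf\|^2\le\|\Pi_{n+1}Uf\|^2+C2^{-\nu n},\qquad\|\Pi'_nUf\|^2\le\|\Pi'_{n+1}f\|^2+C2^{-\nu n}. \tag{13}$$
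The coefficients are exactly 1 and the errors are summable, so (13) can be iterated indefinitely.

The second inequality gives $\|\Pi'_nU^af\|^2\le\|\Pi'_{n+a}f\|^2+C2^{-\nu n}$. Therefore $\|\Pi'_ng\|^2\le C2^{-\nu n}$.

The first gives $\|\Pi_nU^af\|^2\le\|\Pi_{n+b}U^{a+b}f\|^2+C2^{-\nu n}$ for all $b\ge0$. Hence, for every $m>n$,
$$\sup_a\|\Pi_nU^af\|^2\le\liminf_{a\to\infty}\|\Pi_mU^af\|^2+C2^{-\nu n}.$$
By orthogonality, $\limsup_a\|(\Pi_n-\Pi_m)U^af\|^2\le C2^{-\nu n}$. This bound passes to $g$, and we let $m\to\infty$. ∎

Next we show that reflections improve smoothness. The local Sobolev spaces $H^\sigma$, $0<\sigma\le1$, are the same in our three coordinate systems, because the coordinate changes are locally bi-Lipschitz.

**Lemma 4.** *Let the wall be irregular, and let $T^{-1}X$, $X$, $TX$ be chords. Suppose that $U^ig\in H^\sigma$ near $T^iX$ for $i=-1,0,1$. Then $g\in H^{\sigma'}$ near $X$, where $\sigma'=\min\{1,(1+\eta/2)\sigma\}$.*

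*Proof.* Localize at the arrival of $X$ by setting $P=\zeta_1(t)\zeta_2(\vartheta)g^-$, with smooth cutoffs of small support. Then $P\in H^\sigma$, and
$$Q(t,\vartheta):=P(t,2\alpha(t)-\vartheta)=\zeta_1(t)\,\zeta_2(2\alpha(t)-\vartheta)\,\tilde Q(t,\vartheta),$$
where $\tilde Q\in H^\sigma$ agrees locally with $(Ug)^+$.

Let the subscript $>$ select the frequencies $|\ell|>L$. A shift of $t$ by $y$ changes $P_>$ by $O(|y|^\sigma)$ in $L^2$. It changes the factor in front of $\tilde Q$ by $O(|y|^\beta)$ in $C^1_\vartheta$, and so it changes $Q_>$ by $O(|y|^\sigma+|y|^\beta L^{-\sigma})$.

Let $\mathsf A$ denote averaging in $t$ over a partition into intervals of length between $L^{-1-\eta}$ and $2L^{-1-\eta}$. Since $\eta\le\beta$,
$$\|(1-\mathsf A)P_>\|+\|(1-\mathsf A)Q_>\|\le CL^{-(1+\eta)\sigma}.$$
We have $P_{-\ell}=e^{2i\ell\alpha}Q_\ell$. Thus $\|P_>\|=\|Q_>\|$, and (9) gives
$$\|\mathsf AP_>\|\le\|(1-\mathsf A)Q_>\|+CL^{-\eta}\|P_>\|.$$
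For large $L$ the last term can be absorbed, so $\|P_>\|\le CL^{-(1+\eta)\sigma}$.

It follows that $g\in L^2_{t_1}H^{\sigma'}_\vartheta=L^2_{t_1}H^{\sigma'}_{t_0}$ near $X$. The same argument at the departure of $X$ gives $g\in L^2_{t_0}H^{\sigma'}_{t_1}$. The intersection of these spaces is $H^{\sigma'}$. ∎

It remains to deal with rays that end tangentially or at a corner. For a fixed integer $b$, let $Z_b$ be the set of collisions that are followed by fewer than $b$ consecutive chords and are also preceded by fewer than $b$. This set is null and is closed in the space of collisions. By a *continuum* we mean a compact connected set with more than one point.

**Lemma 5.** *If the wall is irregular, $Z_b$ contains no continuum.*

*Proof.* Suppose that $K\subset Z_b$ is a continuum. Every point of $K$ lies in arbitrarily small subcontinua, and we repeatedly replace $K$ by one of them. The numbers of chords in the future and in the past are bounded and lower semicontinuous, so we may take both to be constant on $K$.

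Each orbit then has transversal reflections at points $t_1,\dots,t_m$, and directions $\vartheta_0,\dots,\vartheta_m$. These are continuous on $K$ and satisfy
$$\vartheta_{i-1}+\vartheta_i=2\alpha(t_i). \tag{14}$$
The first and last rays end tangentially or at corners. Write osc for maximum minus minimum. We claim that, after shrinking $K$,
$$\operatorname{osc}\vartheta_m\le C\operatorname{osc}t_m \tag{15}$$
on every subcontinuum, with one constant $C$.

If the lines of all the last rays pass through corners, Baire's theorem lets us take this to be a single corner. Then (15) is immediate. Otherwise, shrink $K$ so that none of these lines contains a corner. The length of the last ray is lower semicontinuous on $K$, so it has a point of continuity. Put the origin at the end of the corresponding ray, with the $x$-axis along the ray.

After a reflection if necessary, $\Omega$ is given near the origin by $y>G(x)$, $|x|\le r$. Take $r$ less than one tenth of the length of this ray, and shrink $K$ around the chosen point. Every last ray now lies on a line $y=ux+v$ and starts at an abscissa below $-5r$. It is above the graph at $x=-r$, and it first meets the graph tangentially in $|x|<r$.

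On any subcontinuum we must have
$$\operatorname{osc}v\le2r\operatorname{osc}u. \tag{16}$$
If not, take an auxiliary line whose intercept is the midpoint of the range of $v$ and whose slope $u_*$ is slightly above $\max u$. Over $[-r,r]$ it lies strictly between two lines with extreme intercepts. It therefore starts above the graph and has a first intersection with it, at some $x_*$ where $G'(x_*)\ge u_*$. By connectedness, a line of our family passes through this point. Its slope is $u<u_*$, so it lies above the auxiliary line to the left of $x_*$. It thus first meets the graph at $x_*$, and tangency gives $G'(x_*)=u<u_*$. This contradiction proves (16).

The starting point $\mathbf r(t_m)$ also satisfies $y=ux+v$. Comparing two lines with extreme slopes gives
$$5r\operatorname{osc}u\le C\operatorname{osc}t_m+\operatorname{osc}v.$$
Together with (16) this proves (15). In the same way we arrange that $\operatorname{osc}\vartheta_0\le C\operatorname{osc}t_1$. Each intermediate $\vartheta_i$ is a Lipschitz function of $t_i,t_{i+1}$.

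Now take a small subcontinuum, and let $d=\max_i\operatorname{osc}t_i$. All the directions oscillate by at most $Cd$, so $d>0$. One of the $t_i$ fills an interval $I$ of length $d$. By (14), $\alpha$ oscillates by at most $Cd$ on $I$. For $\ell=\lfloor1/(Cd)\rfloor$ we then have $|\int_Ie^{i\ell\alpha}dt|\ge|I|/2$. For small $d$ this contradicts (9). ∎

*Proof of Theorem 2.* It suffices to show that every limit point $g$ in Lemma 3 is constant. Each $U^ag$, $a\in\mathbb Z$, is also a limit point. Apply Lemma 3 with $2^{-n}\approx|y|^{1/2}$. It shows that a translation by $y$ changes $U^ag$ by $O(|y|^\nu)$ in $L^1$, on every compact set of chords.

Write $g_\lambda$ for the indicator of $\{g>\lambda\}$. We have
$$|g(X)-g(X')|=\int|g_\lambda(X)-g_\lambda(X')|^2d\lambda.$$
Insert this identity in the double integral that defines the $H^\sigma$ seminorm, with $\sigma=\nu/4$. For almost every $\lambda$, all the functions $U^ag_\lambda$ are then locally in $H^\sigma$.

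Fix such a $\lambda$. After a finite number $n$ of applications of Lemma 4, each $U^ag_\lambda$ is in $H^1$ near every chord that has $n$ chords before it and $n$ after it. An indicator function in $H^1$ is locally constant. Along chords, $T^{\pm1}$ are local homeomorphisms of the space of collisions. Hence each $U^ag_\lambda$ is locally constant outside $Z_{2n+1}$.

The collisions on one arc form an open rectangle in $(t,\varphi)$. A closed subset that contains no continuum is zero-dimensional, and it cannot disconnect the rectangle [17]. By Lemma 5, each $U^ag_\lambda$ is constant almost everywhere on each rectangle.

Consider two arcs that meet at a corner. By the Lipschitz condition, an open set of directions points into $\Omega$ from all nearby points of both arcs. Almost every ray from the corner in such a direction ends transversally and away from the corners, by Sard's theorem for the polar angle of $\mathbf r(t)$ about the corner. Nearby rays are chords that join each of the two arcs to one common arc. Both constants of $g_\lambda$ therefore equal the constant of $Ug_\lambda$ on that arc. So $g_\lambda$ is constant for almost every $\lambda$, and $g$ is constant. ∎

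We return to the random wall.

**Lemma 6.** *Put $H=q-3/2$. Almost surely $R\in C^{1,\beta}$ for all $\beta<H$, and the wall (4) satisfies (9) with $t=\theta$.*

*Proof.* Let $Y_\Lambda$ be the part of (4) with $\Lambda\le m<2\Lambda$. For large $\Lambda$ we have $|Y_\Lambda|\le C\Lambda^{-H-1/2}$. Hoeffding's inequality on a grid of $O(\Lambda)$ points, together with Bernstein's inequality, gives
$$\Pr\big(\|Y'_\Lambda\|_\infty>\Lambda^{-H}\log\Lambda\big)\le C\Lambda\, e^{-(\log\Lambda)^2/C}.$$
Almost surely only finitely many of these events occur. Summing dyadic blocks gives the stated regularity.

Since $0<H<1$, we can choose $\lambda$ and $\eta$ with
$$\max\{1,\tfrac1{2H}\}<\lambda<\tfrac1H,\qquad0<5\eta<\min\{\lambda-1,\,2H\lambda-1\}.$$
For a large integer $\ell$ put $\Lambda=\lceil\ell^\lambda\rceil$, $Y=Y_\Lambda$ and $\tilde R=R-Y$. Expanding $\alpha=\theta+\pi/2-\arctan(R'/R)$ gives
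$$\alpha=\tilde\alpha-uY'+O(|Y|+Y'^2),\qquad u=\tilde R/(\tilde R^2+\tilde R'^2).$$
Here $\tilde\alpha$ and $u$ do not depend on the phases of the block. Almost surely, $\ell$ times the remainder is $O(\ell^{-\eta})$.

Fix an integer $V$. Condition on the phases outside the block, and suppose that $\|\tilde R'\|_\infty\le V$. Then $u$ lies between two positive constants. Divide the circle into equal cells $I$ of length comparable to $\ell^{-1-2\eta}$, and set
$$\Xi_I=|I|^{-1}\int_Ie^{i\ell(\tilde\alpha-uY')}d\theta.$$
Averaging over the phases of the block yields
$$\mathbb E|\Xi_I|^{2n}\le|I|^{-2n}\int_{I^{2n}}\prod_{m=\Lambda}^{2\Lambda-1}\big|J_0(\ell ma_m|\Sigma_m|)\big|\,d^{2n}\theta,\qquad\Sigma_m=\sum_{l=1}^{2n}(-1)^lu(\theta_l)e^{im\theta_l}. \tag{17}$$
The arguments of $J_0$ are $O(\ell\Lambda^{-H-1/2})=o(1)$, so we may use $|J_0(x)|\le e^{-x^2/5}$.

Suppose that one point $\theta_l$ is farther than $C_n/\Lambda$ from all the others, with $C_n$ large. Summing geometric series gives $|\sum_m\Sigma_me^{-im\theta_l}|\ge\Lambda/C$. By Cauchy–Schwarz, $\sum_m|\Sigma_m|^2\ge\Lambda/C$. The product in (17) is then at most $\exp(-\ell^{2-2H\lambda}/C)$.

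If there is no such point, the $2n$ points form at most $n$ clusters. These configurations fill a fraction $O((\Lambda|I|)^{-n})=O(\ell^{-3\eta n})$ of $I^{2n}$. Markov's inequality now gives
$$\Pr\big(|\Xi_I|>\ell^{-\eta},\ \|\tilde R'\|_\infty\le V\big)=O(\ell^{-\eta n}).$$
For large $n$ this is summable over all cells and all $\ell$. Almost surely one $V$ serves for every $\ell$, so the Borel–Cantelli lemma gives the bound (9) on all cells for all large $\ell$. An interval with $|I|\ge\ell^{-1-\eta}$ is a union of cells, apart from end pieces of total length $O(|I|\ell^{-\eta})$. The finitely many remaining $\ell$ are absorbed in $C$, and negative $\ell$ follow by conjugation. ∎

By Theorem 2 the flow in the full rough circle is ergodic. The flow in the half-circle is a factor of the flow in the unfolded domain $r<R(|\theta|)$. The wall of that domain consists of two irregular arcs, so the half-circle is ergodic too.

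We now pass from rays to waves. The theorems of [6] require a smoother wall than ours, so we prove the version of Shnirelman's theorem that is needed.

For real $a\in C_c^\infty(\Omega\times S^1)$, let $\bar a$ be its normalized Liouville average and $a_\infty$ its time average. Let $W_j(a)$ be the expectation in $\psi_j$ of the Weyl quantization of $a(\mathbf x,\xi/|\xi|)$, cut off smoothly near $|\xi|=1$, with $\hbar=1/k_j$. We use the semiclassical calculus [18] only in the interior of $\Omega$. We also use the classical Weyl laws, valid for both boundary conditions:
$$N(K)=\#\{k_j\le K\}\sim\frac{AK^2}{4\pi},\qquad\frac1{N(K)}\sum_{k_j\le K}\int\chi\psi_j^2\to\bar\chi\quad\text{for }\chi\in C_c^\infty(\Omega).$$

**Lemma 7.** *For a Lipschitz, piecewise $C^{1,\beta}$ wall with Dirichlet or Neumann conditions,*
$$\limsup_{K\to\infty}\frac1{N(K)}\sum_{k_j\le K}|W_j(a)-\bar a|\le\overline{|a_\infty-\bar a|}. \tag{18}$$

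*Proof.* Put $\varepsilon=1/K$ and $d=\varepsilon^{2/(2+\beta)}$, so that $\varepsilon/d=d^{1+\beta}/\varepsilon\to0$. Take a real, radial, smooth function $\gamma$ of norm one, supported in the unit disc, and define
$$\gamma_{\mathbf x,\xi}(\mathbf y)=d^{-1}\gamma\Big(\frac{\mathbf y-\mathbf x}d\Big)e^{i\xi\cdot(\mathbf y-\mathbf x)/\varepsilon},\qquad c_j(\mathbf x,\xi)=\int_\Omega\psi_j\,\overline{\gamma_{\mathbf x,\xi}}.$$
For arbitrary signs $e_j$, which may depend on $K$, put $F=\sum_{k_j\le K}e_j|c_j|^2$. Bessel's inequality gives $|F|\le1$. We show that every weak-* limit $f$ of $F$ is invariant under the billiard flow.

At distance greater than $d$ from $\Gamma$, each $c_j$ solves (1) in $\mathbf x$. There the current $\mathbf J=\sum e_j\,\mathrm{Im}(\bar c_j\,\varepsilon\nabla c_j)$ satisfies
$$\nabla\cdot\mathbf J=0,\qquad\mathbf J=\xi F+O(\varepsilon/d), \tag{19}$$
the error being bounded by Bessel's inequality. Hence $\xi\cdot\nabla f=0$ in $\Omega$.

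Next take a wall point $\mathbf r$ away from the corners as the origin. Locally the domain is $y_2>G(y_1)$, with $G(0)=G'(0)=0$. Let $\xi$ range over a compact set of transversal incoming vectors, and let $\xi^*$ be its reflection. The function
$$v_\tau=\gamma_{\tau\xi,\xi}\mp\gamma_{\tau\xi^*,\xi^*},\qquad|\tau|\le\tau_1=C_1d,$$
satisfies the Dirichlet (upper sign) or Neumann condition on $y_2=0$. Direct differentiation gives, in $L^2$,
$$\partial_\tau v_\tau=\tfrac{i\varepsilon}2\Delta v_\tau-\tfrac{i|\xi|^2}{2\varepsilon}v_\tau+O(\varepsilon/d^2).$$
Set $b_j(\tau)=\int_{y_2>0}\psi_j(y_1,y_2+G(y_1))\,v_\tau\,d\mathbf y$. This change of variables preserves area, and its derivative differs from the identity by $O(d^\beta)$ on the support of $v_\tau$. One integration by parts and the weak form of (1) give
$$\partial_\tau b_j=-\tfrac i2\big(\varepsilon k_j^2+|\xi|^2/\varepsilon\big)b_j+\int\psi_j\,u+\varepsilon\int\nabla\psi_j\cdot\mathbf u.$$
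The functions $u$ and $\mathbf u$ do not depend on $j$, and $\|u\|\le C\varepsilon/d^2$, $\|\mathbf u\|\le Cd^\beta/\varepsilon$. The fields $\varepsilon\nabla\psi_j$ are orthogonal and have norm at most one. So the vector $(|b_j|)_{k_j\le K}$ changes in $\ell^2$ by $O(\varepsilon/d+d^{1+\beta}/\varepsilon)=o(1)$ as $\tau$ goes from $-\tau_1$ to $\tau_1$.

For large $C_1$, at either end time one packet lies entirely in $y_2>0$ and the other entirely outside it. Undoing the change of variables alters a packet by $O(d^{1+\beta}/\varepsilon)$. Therefore, locally uniformly,
$$F(\mathbf r-\tau_1\xi,\xi)=F(\mathbf r+\tau_1\xi^*,\xi^*)+o(1). \tag{20}$$

Let $\omega(t,\xi)$ be continuous, with small support among the transversal incoming data, and consider the flux
$$\Phi(\tau)=\iint\omega\,|\mathbf r'\wedge\xi|\,F(\mathbf r(t)-\tau\xi,\xi)\,dt\,d\xi.$$
It is constant up to $o(1)$ on $\tau_1\le\tau\le\tau_0$, for a small fixed $\tau_0$. For $\omega\in C^1$ this follows from (19) and the divergence theorem for $\omega\mathbf J$, with $\omega$ extended as a constant along $\xi$. For continuous $\omega$ it follows by uniform approximation.

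The same holds for the outgoing flux, formed with $F(\mathbf r(t)+\tau\xi^*,\xi^*)$. By (20) the two fluxes agree up to $o(1)$. Integrate over $\tau_0/2<\tau<\tau_0$ and pass to the limit. Since $\omega$ is arbitrary, $f$ has the same value on almost every chord and on its reflection. This proves invariance.

Finally, let $0\le\zeta(|\xi|)\le1$ be a smooth cutoff, equal to 1 near $[\epsilon,1]$ and supported in $(0,1+\epsilon)$. In the interior, $\psi_j$ is microlocalized on $|\xi|=\varepsilon k_j$. The packets have vanishing width in both $\mathbf x$ and $\xi$. Hence
$$(2\pi\varepsilon)^{-2}\iint a\zeta\,|c_j|^2=W_j(a)+o(1)$$
uniformly for $\epsilon K\le k_j\le K$. The other levels form a fraction $O(\epsilon^2)$, and their terms are bounded. Choose $e_j$ to be the sign of the integral. We have $(2\pi\varepsilon)^2N(K)\to\pi A$ and, by invariance, $\iint a\zeta f=\iint a_\infty\zeta f$. Letting $K\to\infty$ and then $\epsilon\to0$, we obtain
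$$\limsup N(K)^{-1}\sum_{k_j\le K}|W_j(a)|\le\overline{|a_\infty|}.$$
Apply this to $a-\bar a\chi(\mathbf x)$, with $0\le\chi\le1$. The mean of $1-\int\chi\psi_j^2\ge0$ tends to $1-\bar\chi$. Letting $\chi$ increase to 1 gives (18). ∎

We can now evaluate the correlation functions.

*Proof of Theorem 1.* By ergodicity the right side of (18) vanishes. A diagonal argument over a countable dense family of symbols gives a set of density one along which $W_j(a)\to\bar a$ for every $a$.

Along this set, for multi-indices $m,n$ of order at most one and with $\xi=(\cos\vartheta,\sin\vartheta)$,
$$\frac A{k_j^{|m|+|n|}}\Big\langle\partial^m\psi_j\big(\mathbf x+\tfrac{\mathbf s_{xy}}2\big)\,\partial^n\psi_j\big(\mathbf x-\tfrac{\mathbf s_{xy}}2\big)\Big\rangle=\int_0^{2\pi}(i\xi)^m(-i\xi)^n\,e^{ik_j\xi\cdot\mathbf s_{xy}}\frac{d\vartheta}{2\pi}+o(1). \tag{21}$$
Indeed, fix $k_j\mathbf s_{xy}$ and replace the window by a smooth weight. The average is then $W_j(a)+o(1)$, where $a$ is the weight times the integrand on the right. By Cauchy–Schwarz, the error due to smoothing is bounded by the mass of $\psi_j^2+k_j^{-2}|\nabla\psi_j|^2$ near $\partial\mathcal D$. That mass is controlled by another such expectation. Interior elliptic estimates make the left side equicontinuous in $k_j\mathbf s_{xy}$, which gives uniformity.

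The right side of (21) equals $J_0$ when there are no derivatives. It equals $\mp J_1$ when $\partial_1$ acts on the first or the second factor alone, and $(J_0\mp J_2)/2$ when $\partial_1$ or $\partial_2$ acts on both. The other entries vanish.

For $p\ge1$, the $z$-averages of the products of two cosines or two sines in (3) equal $\frac12\cos\kappa s_z$. The sine–cosine and cosine–sine products give $\pm\frac12\sin\kappa s_z$. Substitution in (2) and (3) yields (6)–(8). For $p=0$ the field is $\psi_j\hat{\mathbf z}$ and the result is immediate.

Below the wave number $K$ the cavity has a number of modes of order $K^3$, and each $j$ occurs in at most $1+hK/\pi$ of them. The exceptional $j$ thus account for $o(K^3)$ modes. This proves (a).

For (b), apply Lemma 7 to the truncated wall. The right side of (18) is at most $\overline{|a_\tau-\bar a|}$, where $a_\tau$ is the average over any finite time $\tau$. The truncated walls converge to (4) in $C^1$, and a finite sequence of chords is stable under such perturbations. So, as $M\to\infty$, this bound tends to its value for the full wall. That value tends to zero as $\tau\to\infty$, by ergodicity. For a given tolerance, the proof of (21) uses only finitely many symbols, which are supported near $\mathcal D$ and do not depend on $M$. Markov's inequality and the counting in (a) complete the proof. ∎

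In summary, an irregular tangent makes a planar billiard mixing whatever its overall shape. An arbitrarily weak power-law tail of random harmonics therefore makes a rough billiard ergodic. For these cavities, the law that was tested in [1] on levels up to 489 holds for a set of modes of density one, without the random wave hypothesis. It extends to every component of the electric field in both polarizations.

The result is asymptotic and concerns windows of fixed size, whereas the windows in [1] were two wavelengths wide. It gives no rate of convergence and does not exclude exceptional modes of density zero. Walls with finitely many harmonics are covered only in the limiting sense of Theorem 1(b).

---

[1] O. Tymoshchuk, N. Savytskyy, O. Hul, S. Bauch, and L. Sirko, Phys. Rev. E **75**, 037202 (2007).

[2] M. V. Berry, J. Phys. A **10**, 2083 (1977).

[3] B. Eckhardt, U. Dörr, U. Kuhl, and H.-J. Stöckmann, Europhys. Lett. **46**, 134 (1999).

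[4] A. Bäcker and R. Schubert, J. Phys. A **35**, 539 (2002).

[5] A. I. Shnirelman, Usp. Mat. Nauk **29** (6), 181 (1974). For a recent review see S. Nonnenmacher, arXiv:2606.12098.

[6] P. Gérard and É. Leichtnam, Duke Math. J. **71**, 559 (1993); S. Zelditch and M. Zworski, Commun. Math. Phys. **175**, 673 (1996).

[7] K. M. Frahm and D. L. Shepelyansky, Phys. Rev. Lett. **78**, 1440 (1997); **79**, 1833 (1997).

[8] Ya. G. Sinai, Russ. Math. Surv. **25** (2), 137 (1970); L. A. Bunimovich, Commun. Math. Phys. **65**, 295 (1979).

[9] W. Fan and B. Hasselblatt, *Strictly convex ergodic billiards*, arXiv:2610.28247.

[10] S. Kerckhoff, H. Masur, and J. Smillie, Ann. Math. **124**, 293 (1986); OpenAI, *Ergodicity of triangular billiards with an irrational angle*, preprint (2026), github.com/openai/math.

[11] F. Comets, S. Popov, G. Schütz, and M. Vachkovskaia, arXiv:math/0612799; R. Markarian, L. T. Rolla, V. Sidoravicius, F. A. Tal, and M. E. Vares, arXiv:1409.5617.

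[12] V. F. Lazutkin, Math. USSR Izv. **7**, 185 (1973).

[13] R. Catellier and M. Gubinelli, Stoch. Process. Appl. **126**, 2323 (2016); L. Galeati and M. Gubinelli, arXiv:2107.12115.

[14] V. Baladi and M. Tsujii, Ann. Inst. Fourier **57**, 127 (2007).

[15] Y. Coudène, Ergod. Theory Dyn. Syst. **27**, 109 (2007).

[16] Ya. G. Sinai and N. I. Chernov, Russ. Math. Surv. **42** (3), 181 (1987); A. Krámli, N. Simányi, and D. Szász, Commun. Math. Phys. **129**, 535 (1990).

[17] W. Hurewicz and H. Wallman, *Dimension Theory* (Princeton University Press, 1941), Chaps. II and IV.

[18] M. Zworski, *Semiclassical Analysis* (American Mathematical Society, 2012).
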